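\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Diameter 2 properties and midpoint rotundity]{Diameter 2 properties and midpoint rotundity in spaces containing $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
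We show that every Banach space which contains $c_0$ and admits a locally
uniformly rotund norm has an equivalent midpoint locally uniformly rotund
(MLUR) norm with the symmetric strong diameter 2 property. The space need not
be separable, and the copy of $c_0$ need not be complemented. The case of
$c_0$ itself answers a question of Abrahamsen, H\'ajek, Nygaard, Talponen and
Troyanski. There the norm can be taken Fr\'echet smooth and arbitrarily close
to the supremum norm. We also construct an MLUR space with the diameter 2
property which is strongly regular and has separable dual, and hence contains
neither $c_0$ nor $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a real Banach space with unit ball $B_X$ and unit sphere $S_X$. A
point $x\in S_X$ is \emph{strongly extreme} if $\|x\pm v_j\|\to1$ forces
$\|v_j\|\to0$. The norm is \emph{midpoint locally uniformly rotund} (MLUR) if
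all points of $S_X$ are strongly extreme. Asking only for weak convergence of
$(v_j)$ gives \emph{weak MLUR}. The norm is \emph{locally uniformly rotund}
(LUR) if $2\|x\|^2+2\|x_j\|^2-\|x+x_j\|^2\to0$ forces $\|x-x_j\|\to0$.
Separable spaces, and more generally weakly compactly generated spaces, have
equivalent LUR norms \cite{DGZ}. A \emph{slice} of a bounded set is a
non-empty intersection of the set with an open half-space.

The unit ball of an LUR norm has slices of arbitrarily small diameter. We are
concerned with the opposite behaviour.

\begin{defn}
A Banach space $X$
\begin{enumerate}
\item[a)] has the \emph{local diameter 2 property} (LD2P) if all slices of
$B_X$ have diameter 2;
\item[b)] has the \emph{diameter 2 property} (D2P) if all non-empty relatively
weakly open subsets of $B_X$ have diameter 2;
\item[c)] has the \emph{strong diameter 2 property} (SD2P) if all finite
convex combinations of slices of $B_X$ have diameter 2;
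\item[d)] has the \emph{symmetric strong diameter 2 property} (SSD2P) if,
given slices $S_1,\dots,S_k$ of $B_X$ and $\eps>0$, there are $x_j\in S_j$ and
a single $y$ with $\|y\|>1-\eps$ and $x_j\pm y\in S_j$ for all $j$;
\item[e)] is \emph{almost square} if, given $x_1,\dots,x_k\in S_X$ and
$\eps>0$, there is $y\in S_X$ with $\|x_j\pm y\|\le1+\eps$ for all $j$.
\end{enumerate}
\end{defn}

Each property implies those above it (see \cite{ALN,ALL,HLLN}). Every space
containing $c_0$ has an equivalent almost square norm \cite{BLR}. Such a norm
has no strongly extreme points, so d) is the strongest property in the list
that an MLUR norm could have.

Abrahamsen, H\'ajek, Nygaard, Talponen and Troyanski
\cite[Theorem~2.3]{AHNTT} found the first MLUR norm with the D2P. It is a norm
on $C[0,1]$, and it also has the LD2P+: every slice containing a unit vector
$x$ has points at distance arbitrarily close to 2 from $x$. They asked whether
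$c_0$ has an equivalent MLUR norm with the LD2P \cite[Question~1]{AHNTT}, and
showed that it could not be a lattice norm. Further obstructions were found in
\cite{AHNT}, together with a \emph{non-symmetric} MLUR norm on $c_0$ whose
slices have diameter at least $1/\sqrt2$. More is known for weaker kinds of
rotundity. A strictly convex space with a complemented copy of $c_0$ has an
equivalent strictly convex norm with the LD2P \cite{AHLT}. On $L_1[0,1]$ there
are weak MLUR norms with the D2P \cite{NPTV}, and even with the Daugavet
property \cite{DKP}; the norms in these two papers are not MLUR.

In Section \ref{sec:main} we prove that \emph{every LUR renormable Banach
space containing $c_0$ has an equivalent MLUR norm with the SSD2P} (Theorem
\ref{thm:main}). This answers the question above. It also extends the MLUR
renorming with the D2P from $C[0,1]$ to, for instance, every
infinite-dimensional LUR renormable $C(K)$, and strengthens the D2P to the
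SSD2P. Some renormability assumption is needed, since $\ell_\infty$ has no
equivalent MLUR norm \cite{HMS}. As in \cite{AHNT}, slices will be large
because one can move far inside the ball in a direction $p$ without being able
to move in the direction $-p$. The new point is to reconcile this with the
symmetry of the ball. We do so by recording in $p$ the values of countably
many odd functions at the point to which $p$ is added.

In Section \ref{sec:further} we show that on a separable almost square space,
such as $c_0$, the new norm can be arbitrarily close to the given one. If the
dual is separable it can also be Fr\'echet smooth. Neither $C^2$-smoothness
nor the LD2P+ can be added on $c_0$.

The paper \cite{AHNTT} also gives an MLUR space with the D2P whose unit ball
has small convex combinations of slices. In Section \ref{sec:regular} we
construct one in which \emph{every} closed bounded convex set has them. It
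contains neither $c_0$ nor $\ell_1$.

Section \ref{sec:questions} lists what we have not been able to decide.

\section{MLUR renormings with the SSD2P}\label{sec:main}

Our unit balls will be sublevel sets of convex functions. For a convex
function $\varphi$ which is finite at $x$, put
\[
\Delta\varphi(x,v)=\varphi(x+v)+\varphi(x-v)-2\varphi(x)\ge0 .
\]
We call $\varphi$ \emph{MLUR at $x$} if $\Delta\varphi(x,v_j)\to0$ implies
$\|v_j\|\to0$. This property survives the addition of any convex function
which is finite at $x$.

\begin{lem}\label{lem:level}
Let $\Phi:X\to[0,\infty]$ be convex and even, with $\Phi(0)=0$. Suppose that
$B=\{\Phi\le1\}$ is bounded and that $\Phi$ is finite and continuous on an
open set containing $\overline B$. Then $B$ is the unit ball of an equivalent
norm $\nn\cdot$, with unit sphere $\{\Phi=1\}$. If $\Phi$ is MLUR at every
point of this sphere, then $\nn\cdot$ is MLUR.
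\end{lem}

\begin{proof}
The set $B$ is a closed, bounded, symmetric and convex neighbourhood of $0$.
Points with $\Phi(x)<1$ are interior to it, while $\Phi(x)=1$ gives
$\Phi(tx)\ge t$ for $t>1$. This proves the first assertion.

Suppose that $\nn x=1$ and $\nn{x\pm v_j}\to1$, and put
$t_j=1/\max_\pm\nn{x\pm v_j}$. Then
\[
\Phi\bigl(x\pm\tfrac12t_jv_j\bigr)
\le\tfrac12\Phi\bigl(t_j(x\pm v_j)\bigr)+\tfrac12\Phi\bigl((2-t_j)x\bigr)
\le 1+o(1).
\]
Hence $\Delta\Phi(x,t_jv_j/2)\to0$, and so $v_j\to0$.
\end{proof}

In the next two propositions $X$ has an equivalent LUR norm $|\cdot|$, $Y$ is
a closed subspace with separable dual, and $D=3B_X$. We use countable
decompositions in the spirit of \cite{MOT}.

Put $\theta=|\cdot|^2$ and choose a subgradient $f_z$ of $\theta$ at each
$z\in D$. These functionals form a bounded set, and
\[
d(x,z):=\theta(x)-\theta(z)-f_z(x-z)
\ge\theta(x)+\theta(z)-2\theta\Bigl(\frac{x+z}2\Bigr)\ge0 .
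\]
Since $|\cdot|$ is LUR,
\begin{equation}\label{eq:lur}
\inf\{d(x,z):z\in D,\ \|x-z\|\ge\eps\}>0\qquad(x\in D,\ \eps>0).
\end{equation}
Now $X^*/Y^\perp=Y^*$ is separable. So for every rational $\eta>0$ we can fix
a countable cover $\mathcal A_\eta$ of $D$ by non-empty subsets $A$, each
equipped with a functional $h_A\in X^*$ and a bounded family
$(g_z)_{z\in A}\subset Y^\perp$, such that
\begin{equation}\label{eq:approx}
\|f_z-h_A-g_z\|<\eta\qquad(z\in A).
\end{equation}
After a further subdivision, $\theta$ and $h_A$ oscillate by at most $\eta$ on
$A$. As $D$ has diameter 6, it follows that
\begin{equation}\label{eq:piece}
d(x,z)\le8\eta+g_z(z-x)\qquad(x,z\in A).
\end{equation}

Recall that a convex cone $P\ni0$ is \emph{normal} if there is $C$ such that
$\|p\|\le C\|p+p'\|$ for all $p,p'\in P$.

\begin{prop}\label{prop:cone}
For every normal cone $P\subset Y$ there is a convex Lipschitz function
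$\varphi$ on $X$ which is MLUR at every point of $D$ and satisfies
$\varphi(u+p)\le\varphi(u)$ for all $u\in X$ and $p\in P$.
\end{prop}

\begin{proof}
The function $F=\dist(\cdot,P)$ is convex and $1$-Lipschitz. It satisfies
$F(u)\le\|u\|$ and $F(u+p)\le F(u)$ for $p\in P$. For $p,p'\in P$ we have
\[
\|v\|\le\|v-p\|+C\|p+p'\|\le(C+1)\bigl(\|v-p\|+\|-v-p'\|\bigr),
\]
so $F(v)+F(-v)\ge\|v\|/(C+1)$.

Consider the countably many functions
\[
G(u)=\sup_{z\in A}\bigl[F(u-z)+r\,g_z(u-z)\bigr],
\]
where $r\in\N$, $\eta>0$ is rational and $A\in\mathcal A_\eta$. Each is convex
and Lipschitz. Since the $g_z$ vanish on $P$, we also have $G(u+p)\le G(u)$
for $p\in P$. Enumerate these functions as $(G_l)$ and put
$\varphi=\sum_lc_l(G_l-G_l(0))$, where $c_l>0$ and
$\sum_lc_l\Lip(G_l)<\infty$.

Let $x\in D$ and $\eps>0$. By \eqref{eq:lur} there is $r\in\N$ with
$\|x-z\|\le\eps+r\,d(x,z)$ for all $z\in D$. Take $\eta\le\eps/(8r)$ and
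$A\in\mathcal A_\eta$ containing $x$. For the corresponding $G$,
\eqref{eq:piece} gives $G(x)\le2\eps$. Taking $z=x$ in the supremum gives
$G(x+v)+G(x-v)\ge F(v)+F(-v)$. Thus
\begin{equation}\label{eq:gap}
\Delta G(x,v)\ge\frac{\|v\|}{C+1}-4\eps\qquad(v\in X).
\end{equation}
If $\Delta\varphi(x,v_j)\to0$, then $\Delta G(x,v_j)\to0$, and so
$\limsup_j\|v_j\|\le4(C+1)\eps$. As $\eps$ was arbitrary, $\varphi$ is MLUR at
$x$.
\end{proof}

Next we distinguish $x$ from $-x$ by countably many convex functions. In a
separable space linear functionals would do.

\begin{prop}\label{prop:odd}
There are convex Lipschitz functions $m_i$ on $X$ and functionals
$h_i\in X^*$, $i\in\N$, such that
\begin{enumerate}
\item[a)] $m_i(u+y)=m_i(u)+h_i(y)$ for all $u\in X$ and $y\in Y$;
\item[b)] for every $x\in D\setminus\{0\}$ there is $i$ with $m_i(x)>m_i(-x)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin as in the usual proof of Stone's paracompactness theorem. Well-order
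$X\setminus\{0\}$. For $x\ne0$ let $c(x)$ be the first $c$ with
$\min_\pm\|x\pm c\|<\|c\|/2$, and put
\[
U_j=\{x\neq0:\|x-c(x)\|\le\|c(x)\|/2-1/j\}\qquad(j\in\N).
\]
Since $c(-x)=c(x)$, the sets $U_j$ and $-U_j$ cover $X\setminus\{0\}$. Let
$x,x'\in U_j$, labelled so that $c=c(x)$ does not come after $c(x')$. Then
$\|x'+c\|\ge\|c\|/2$: this follows from the triangle inequality if $c=c(x')$,
and from the minimality of $c(x')$ otherwise. Hence
\begin{equation}\label{eq:antipodal}
\|x+x'\|\ge\|x'+c\|-\|x-c\|\ge1/j .
\end{equation}

Let $(m_i)$ enumerate the functions
\[
m(u)=\sup_{z\in A\cap U}(h_A+g_z)(u-z),
\]
where $U$ is one of the sets $\pm U_j$, $\eta>0$ is rational, and
$A\in\mathcal A_\eta$ meets $U$. They are convex and Lipschitz and satisfy a).

Given $x\in D\setminus\{0\}$, choose such a set $U$ containing $x$. By
\eqref{eq:antipodal} and \eqref{eq:lur} there is $\kappa>0$ with
$d(-x,z)\ge\kappa$ for all $z\in U\cap D$. Take $\eta<\kappa/7$ and
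$A\in\mathcal A_\eta$ containing $x$. Then $m(x)\ge0$. On the other hand, for
$z\in A\cap U$, \eqref{eq:approx} gives
\[
(h_A+g_z)(-x-z)\le\theta(x)-\theta(z)-d(-x,z)+6\eta\le7\eta-\kappa .
\]
So $m(-x)<0$, which proves b).
\end{proof}

From now on we index the coordinates of $c_0$ by
\[
I=\{(n,i):n\ge1,\ 0\le i\le n\}.
\]
Let $e_{n,i}$ be the unit vectors, and write $e_n=e_{n,0}$. The $n$th
\emph{block} $E_n$ is the span of $e_{n,0},\dots,e_{n,n}$, and $B_{E_n}$ is
its unit ball in the supremum norm. Every sequence $y_n\in B_{E_n}$ is weakly
null.

\begin{prop}\label{prop:even}
Let $X$ be LUR renormable, and let $Y\subset X$ be an isomorphic copy of
$c_0(I)$ on which $\|\cdot\|\le\|\cdot\|_\infty$. There is an even, convex,
$\frac12$-Lipschitz function $\Psi:X\to[0,\infty)$ with $\Psi(0)=0$ and the
following properties.
\begin{enumerate}
\item[a)] $\Psi$ is MLUR at every $x$ with $0<\|x\|\le2$.
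\item[b)] If $\|x\|\le2$, there are $p_n(x)\in B_{E_n}$, vanishing at the
coordinate $(n,0)$, such that for every sequence $(t_n)\subset[-1,1]$
\[
\limsup_n\Psi\bigl(x+p_n(x)+t_ne_n\bigr)\le\Psi(x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $(m_i)$ from Proposition \ref{prop:odd}. After multiplying by positive
constants, the odd functions $\omega_i(x)=m_i(x)-m_i(-x)$ satisfy
$|\omega_i|\le1$ on $D$. Put
\[
p_n(x)=\sum_{i=1}^n\omega_i(x)e_{n,i}.
\]
For $i,k\in\N$ let $P_{i,k}$ be the convex cone of all $y\in Y$ which vanish
on the blocks $n<i$ and satisfy
\[
|y(n,l)|\le k\,y(n,i)\qquad(n\ge i,\ 0\le l\le n).
\]
For $p,p'\in P_{i,k}$ we have $\|p\|_\infty\le k\|p+p'\|_\infty$, so the cone
is normal. Let $\varphi_{i,k}$ be given by Proposition \ref{prop:cone}. After
scaling and adding a constant, $0\le\varphi_{i,k}\le1$ on $D$.

We shall switch $\varphi_{i,k}$ off where $\omega_i$ is not large enough. With
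Section \ref{sec:further} in mind we use a smoothed maximum. Let
$\rho(r)=|r|$ for $|r|\ge1$ and $\rho(r)=(1+r^2)/2$ otherwise, and put
$M(s,t)=\frac12(s+t+\rho(s-t))$. The function $M$ is convex, Lipschitz, of
class $C^1$ and non-decreasing in each variable. Moreover
$M(s,t)\ge\max\{s,t\}$, with equality when $|s-t|\ge1$. Define
\begin{align*}
\psi_{i,k}(x)&=M\bigl(\varphi_{i,k}(x)+km_i(x),\,3+km_i(-x)\bigr)\\
&=km_i(x)+M\bigl(\varphi_{i,k}(x),\,3-k\omega_i(x)\bigr).
\end{align*}
The first expression shows that $\psi_{i,k}$ is convex and Lipschitz. Let
\[
\Psi(x)=\sum_{i,k}c_{i,k}\bigl(\psi_{i,k}(x)+\psi_{i,k}(-x)-2\psi_{i,k}(0)\bigr),
\]
where $c_{i,k}>0$ and $\sum c_{i,k}\Lip(\psi_{i,k})\le1/4$.

a) Choose $i$ with $\omega_i(x)>0$, and then $k$ with $k\omega_i(x)\ge4$. We
have $\psi_{i,k}\ge\varphi_{i,k}+km_i$ everywhere, with equality at $x$. Hence
$\Delta\psi_{i,k}(x,v)\ge\Delta\varphi_{i,k}(x,v)$ for all $v$, and $\Psi$ is
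MLUR at $x$.

b) Put $y_n=p_n(x)+t_ne_n$. Then $y_n\in B_{E_n}$ and $x+y_n\in D$. Fix $i$
and $k$. We claim that for $n\ge i$
\[
M\bigl(\varphi_{i,k}(x+y_n),3-k\omega_i(x)\bigr)
\le M\bigl(\varphi_{i,k}(x),3-k\omega_i(x)\bigr).
\]
If $k\omega_i(x)\ge1$, then $y_n\in P_{i,k}$, so
$\varphi_{i,k}(x+y_n)\le\varphi_{i,k}(x)$. If $k\omega_i(x)<1$, then the second
argument of $M$ exceeds 2 and the first lies in $[0,1]$, so both sides equal
$3-k\omega_i(x)$. This proves the claim.

As $(y_n)$ is weakly null, Proposition \ref{prop:odd}\,a) gives
$m_i(\pm(x+y_n))\to m_i(\pm x)$. Together with the claim this yields
\[
\limsup_n\psi_{i,k}(x+y_n)\le\psi_{i,k}(x).
\]
Since $-y_n=p_n(-x)-t_ne_n$, the same holds with $-x,-y_n$ in place of
$x,y_n$. We may sum these inequalities over $i$ and $k$, because the weighted
Lipschitz constants are summable.
\end{proof}

It remains to make the sublevel set bounded and the diameter exactly 2. Fix
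$0<\delta\le1/10$. We shall work with a norm on $X$ satisfying
\begin{gather}
\|y\|\le\|y\|_\infty\le(1+\delta)\|y\|\qquad(y\in Y),\label{eq:copy}\\
\limsup_n\|x+y_n\|\le\max\{\|x\|,1\}\qquad(x\in X,\ y_n\in B_{E_n}).\label{eq:flat}
\end{gather}

\begin{lem}\label{lem:start}
If $Y\subset X$ is an isomorphic copy of $c_0(I)$, then $X$ has an equivalent
norm satisfying \eqref{eq:copy} and \eqref{eq:flat}.
\end{lem}

\begin{proof}
Extend $\|\cdot\|_\infty$ to an equivalent norm on $X$, with unit ball $B_0$,
and put $C=B_0\cap Y$. Let $\|\cdot\|$ have unit ball
$\overline{C+\delta B_0}$. This ball lies between $C$ and $(1+\delta)B_0$,
which gives \eqref{eq:copy}. If $r>\max\{\|x\|,1\}$, write $x/r=y+\delta u$
with $y\in C$ and $u\in B_0$. Then $\dist(y+y_n/r,C)\to0$, so
$\limsup_n\|x+y_n\|\le r$.
\end{proof}

Assume now that $X$ is LUR renormable and that its norm satisfies
\eqref{eq:copy} and \eqref{eq:flat}. Extend the functional $y\mapsto y(n,0)$
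to $s_n\in X^*$ with $\|s_n\|\le1+\delta$. For $x\in S_X$ we have
$1+|s_n(x)|\le(1+\delta)\max_\pm\|x\pm e_n\|$. So \eqref{eq:flat} gives
\begin{equation}\label{eq:small}
\limsup_n|s_n(x)|\le\delta\|x\|\qquad(x\in X).
\end{equation}
Put $b=1-3\delta$ and define
\begin{equation}\label{eq:Phi}
\begin{gathered}
\chi(x)=\delta^{-1}(\|x\|-1)^+,\qquad
\Xi(x)=\sum_{n=1}^\infty n^2\bigl((|s_n(x)|-b)^+\bigr)^2,\\
\Phi=\Psi+\chi+\Xi,\qquad B=\{\Phi\le1\},
\end{gathered}
\end{equation}
where $\Psi$ is given by Proposition \ref{prop:even}.

\begin{prop}\label{prop:mlur}
The set $B$ is the unit ball of an equivalent MLUR norm $\nn\cdot$, and
\[
\frac{1-3\delta}{1+\delta}\,B_X\subset B\subset(1+\delta)B_X .
\]
\end{prop}

\begin{proof}
If $\|x\|\le b/(1+\delta)$, then $\chi(x)=\Xi(x)=0$ and $\Psi(x)\le1/2$. This
gives the first inclusion. The second holds because $\chi\le1$ on $B$. By
\eqref{eq:small}, the inequality $2\delta<b$ and the boundedness of $(s_n)$,
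the series defining $\Xi$ is locally finite on $\{\|x\|<2\}$. So $\Phi$ is
locally Lipschitz there. Now apply Proposition \ref{prop:even}\,a) and Lemma
\ref{lem:level}.
\end{proof}

\begin{prop}\label{prop:ssd2p}
The norm $\nn\cdot$ has the SSD2P.
\end{prop}

\begin{proof}
Let $\Phi(x)<1$ and put
\[
u_n(x)=x+p_n(x)-s_n(x)e_n .
\]
By \eqref{eq:small}, the numbers $\pm b-s_n(x)$ lie in $[-1,1]$ for large $n$.
Proposition \ref{prop:even}\,b) and \eqref{eq:flat} therefore give
\[
\limsup_n\,(\Psi+\chi)\bigl(u_n(x)\pm be_n\bigr)\le(\Psi+\chi)(x).
\]
At the point $u_n(x)\pm be_n$ the functional $s_n$ takes the value $\pm b$,
while every other $s_l$ takes the same value as at $x$. Hence
$\Xi(u_n(x)\pm be_n)\le\Xi(x)$. It follows that $u_n(x)\pm be_n\in B$ for all
large $n$. Both sequences converge weakly to $x$.

Let $S_1,\dots,S_k$ be slices of $B$, and choose $x_j\in S_j$ with
$\Phi(x_j)<1$. For all large $n$ and all $j$, the points $u_n(x_j)\pm be_n$
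belong to $S_j$, and so does their midpoint $u_n(x_j)$. Finally, $\Xi\le1$ on
$B$ gives $|s_n|\le b+1/n$ on $B$. Thus
\[
\nn{be_n}\ge\frac b{b+1/n}\longrightarrow1 .\qedhere
\]
\end{proof}

Lemma \ref{lem:start} and Propositions \ref{prop:mlur} and \ref{prop:ssd2p}
together give our main result.

\begin{thm}\label{thm:main}
Let $X$ be a Banach space which has an equivalent LUR norm and contains an
isomorphic copy of $c_0$. Then $X$ has an equivalent MLUR norm with the SSD2P.
In particular, this holds for every separable space containing $c_0$.
\end{thm}

\begin{rem}\label{rem:mlur}
The LUR norm was used only through Propositions \ref{prop:cone} and
\ref{prop:odd}. Their conclusions, and hence that of the theorem, also hold
for $X=Z\oplus c_0$ and $Y=c_0$ whenever $Z$ is MLUR and there is an injective
bounded operator $T$ from $Z$ into an LUR space $V$. For the first
proposition, add $(1+\|z\|^2)^{1/2}$ to the function obtained on $c_0$. For the
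second, compose the functions obtained on $V\oplus c_0$ with a small multiple
of $T\oplus\mathrm{Id}$.
\end{rem}

\section{Approximation, smoothness and sharpness}\label{sec:further}

When the given norm is almost square and the space is separable, Lemma
\ref{lem:start} is not needed.

\begin{cor}\label{cor:asq}
Let $X$ be separable and almost square, and let $\eps>0$. Then $X$ has a
$(1+\eps)$-equivalent MLUR norm with the SSD2P.
\end{cor}

\begin{proof}
By \cite[Theorem~2.4]{ALL}, for every finite-dimensional $F\subset X$ and
$\gamma>0$ there is $y\in S_X$ with
\[
(1-\gamma)\max\{\|x\|,|t|\}\le\|x+ty\|\le(1+\gamma)\max\{\|x\|,|t|\}
\]
for all $x\in F$ and $t\in\R$. Let $(x_l)$ be dense in $X$, and take
$\gamma_l\in(0,1)$ with $\prod_l\frac{1+\gamma_l}{1-\gamma_l}\le1+\delta$.
Choose $y_l$ successively, for $\gamma_l$ and the span $F_l$ of
$x_1,\dots,x_l,y_1,\dots,y_{l-1}$. For finite sums and $x\in F_l$, iteration
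gives
\begin{gather*}
\Bigl\|x+\sum_{j\ge l}t_jy_j\Bigr\|
\le\prod_{j\ge l}(1+\gamma_j)\max\{\|x\|,\max_j|t_j|\},\\
\Bigl\|\sum_jt_jy_j\Bigr\|\ge\prod_j(1-\gamma_j)\max_j|t_j| .
\end{gather*}
Divide the $y_l$ by $\prod_j(1+\gamma_j)$ and index them by $I$, block after
block. Then the given norm satisfies \eqref{eq:copy} and \eqref{eq:flat}. It
remains to apply Propositions \ref{prop:mlur} and \ref{prop:ssd2p} with
$\delta$ small.
\end{proof}

The corollary applies to $c_0$, and to every separable non-reflexive
M-embedded space, since these are almost square \cite{ALL}.

A norm is \emph{weakly LUR} if $x_j\to x$ weakly whenever $x,x_j$ are unit
vectors with $\|x+x_j\|\to2$.

\begin{prop}\label{prop:smooth}
If $X^*$ is separable, the norms in Theorem \ref{thm:main} and Corollary
\ref{cor:asq} can in addition be taken Fr\'echet smooth and weakly LUR.
\end{prop}

\begin{proof}
Let $|\cdot|_0$ be an equivalent norm whose dual norm is LUR
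\cite[Chapter~II]{DGZ}. For a convex Lipschitz function $g$ and $r\in\N$ put
\[
g^{(r)}(x)=\inf_{u\in X}\bigl[g(x-u)+r|u|_0^2\bigr].
\]
These functions are convex and Lipschitz, and they increase uniformly to $g$.
The conjugate of $g^{(r)}$ is $g^*+(|\cdot|_0^*)^2/(4r)$, so $g^{(r)}$ is
Fr\'echet differentiable by \v Smulyan's criterion. The operation preserves
evenness and non-negativity. It also preserves each of the following
relations, when the relation holds for all $x$:
\[
g(x+p)\le g(x),\qquad g(x+y)=g(x)+h(y),\qquad\limsup_ng(x+y_n)\le g(x).
\]

In Propositions \ref{prop:cone} and \ref{prop:odd}, replace each function $G$
or $m$ by all its approximants. The estimate \eqref{eq:gap} holds for a
suitable approximant with $5\eps$ in place of $4\eps$, and the strict
inequality $m(x)>m(-x)$ holds for a suitable approximant. A series of
Fr\'echet differentiable functions with summable Lipschitz constants is
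Fr\'echet differentiable. Thus $\Psi$ becomes Fr\'echet differentiable.

In \eqref{eq:Phi}, replace $\chi$ by some $\chi^{(r)}\ge\chi-1$, and add to
$\Phi$ the function $Q(x)=\sum_{i\ge1}2^{-i-1}x_i^*(x)^2$, where $(x_i^*)$ is
dense in $B_{X^*}$. Since $Q$ is weakly sequentially continuous and $Q\le1/2$
on $B_X$, Propositions \ref{prop:mlur} and \ref{prop:ssd2p} remain valid, now
with $B\subset(1+2\delta)B_X$. Near the new sphere $\Phi$ is convex and
Fr\'echet differentiable, hence $C^1$. On the sphere $\Phi'(x)x\ge1$. By the
implicit function theorem the norm is Fr\'echet smooth.

Finally, let $\nn x=\nn{x_j}=1$ and $\nn{x+x_j}\to2$. For fixed $t\in(0,1)$
the points $u_j=(1-t)x+tx_j$ satisfy $\nn{u_j}\to1$. If $t$ is small, then
$\Phi(u_j)\to1$, because $\Phi$ is Lipschitz near $x$. As
\[
\Phi(u_j)\le1-t(1-t)Q(x-x_j),
\]
we get $Q(x-x_j)\to0$. Thus $x_j\to x$ weakly.
\end{proof}

\begin{rem}
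Known results rule out two further improvements on $c_0$.

a) No equivalent norm on $c_0$ has the LD2P+. By \cite[Theorem~3.6]{AHNTT},
that property forces all weak$^*$ slices of the dual ball to have diameter 2,
which is impossible when the dual is separable. So the LD2P+ cannot be added
to the conclusion of Theorem \ref{thm:main}.

b) No equivalent MLUR norm on $c_0$ is $C^2$-smooth. By H\'ajek's theorem
\cite{Haj}, a real function on $c_0$ with locally uniformly continuous
derivative has locally compact derivative. For a $C^2$-smooth norm and a unit
vector $x$, the mean value theorem then gives $\|x\pm re_n\|\to1$ for small
$r>0$.
\end{rem}

In two classes of spaces Theorem \ref{thm:main} becomes a characterization.
Recall that $X$ has Pe\l czy\'nski's property (V) if every unconditionally
converging operator on $X$ is weakly compact. All $C(K)$ spaces have this
property.

\begin{cor}\label{cor:char}
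Let $X$ be an LUR renormable space with property {\rm(V)}, or a closed
subspace of a space with an unconditional Schauder basis. The following are
equivalent.
\begin{enumerate}
\item[a)] $X$ has an equivalent MLUR norm with the SSD2P.
\item[b)] $X$ has an equivalent norm with the D2P.
\item[c)] $X$ contains an isomorphic copy of $c_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Only b) $\Rightarrow$ c) remains to be shown. If $X$ has (V) and does not
contain $c_0$, its identity is unconditionally converging. Then $X$ is
reflexive and b) fails.

In the second case, the D2P lets us choose $x_j$ in the unit ball so that
$\|x_{j+1}-x_j\|>1/2$ and any prescribed finite set of coordinates of
$x_{j+1}-x_j$ is as small as we wish. We can thus make the differences
equivalent to a seminormalized block sequence. This sequence is unconditional
and has bounded partial sums, so it spans $c_0$.
\end{proof}

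\section{A strongly regular MLUR space with the D2P}\label{sec:regular}

A Banach space is \emph{strongly regular} if each of its non-empty closed
bounded convex subsets has convex combinations of slices of arbitrarily small
diameter. Such a space does not contain $c_0$ and has no equivalent norm with
the SD2P. It can nevertheless have bounded convex subsets in which all
non-empty relatively weakly open sets are large \cite{GMS}; for unit balls see
\cite{LR}. We show that its norm can even be MLUR with the D2P. To this end we
apply the interpolation method of \cite{DFJP} to a variant of a convex subset
of $c_0$ due to Argyros, Odell and Rosenthal \cite{AOR}. Interpolation of
non-dentable sets was used earlier in \cite{AD}.

In $c_0(I)$ put $K_0=\{0\}$ and
\[
K_n=\conv\bigl(K_{n-1}\cup(q_n+B_{E_n})\cup(-q_n+B_{E_n})\bigr),
\qquad K=\bigcup_nK_n .
\]
Here the points $q_n\in K_{n-1}$ are chosen, by a diagonal enumeration, so
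that every point of $K$ is a cluster point of $(q_n)$. The set $K$ is convex
and symmetric, and $B_{E_n}\subset K\subset B_{c_0}$.

For $k\ge1$ let $\|\cdot\|_k$ be the Minkowski functional of
$2^kK+2^{-k}B_{c_0}$, and let
\[
Z=\Bigl\{x\in c_0(I):\|x\|_Z:=\Bigl(\sum_{k\ge1}\|x\|_k^2\Bigr)^{1/2}<\infty\Bigr\}.
\]
By \cite[Lemma~1]{DFJP}, $Z$ is a Banach space and the inclusion $J:Z\to c_0$
has injective second adjoint. So $J^*$ has dense range. Hence $Z^*$ is
separable, and a bounded sequence in $Z$ which is weakly null in $c_0$ is
weakly null in $Z$. From the definitions,
\begin{equation}\label{eq:interp}
\|x\|_\infty\le3\|x\|_Z,\qquad\|x\|_k\le2^k\|x\|_\infty,\qquad
\|w\|_k\le2^{-k}\quad(w\in K).
\end{equation}
In particular $K\subset B_Z$, and $\|\cdot\|_Z$ and $\|\cdot\|_\infty$ induce
the same topology on $K$.

\begin{prop}\label{prop:Zmlur}
The space $Z$ has an equivalent MLUR norm with the D2P.
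\end{prop}

\begin{proof}
Let $\Psi$ be given by Proposition \ref{prop:even} for $X=Y=c_0(I)$ with the
supremum norm. Define $\Xi$ as in \eqref{eq:Phi}, with $s_n(x)=x(n,0)$ and
$b=1/2$. The series is locally finite on all of $c_0(I)$. On $Z$ put
\[
\chi(x)=9\dist_Z(x,K)^2,\qquad\Phi=\Psi+\chi+\Xi,\qquad B=\{\Phi\le1\}.
\]
Then $B$ is bounded in $Z$ and contained in $2B_{c_0}$. By Lemma
\ref{lem:level} it is the unit ball of an equivalent norm $\nn\cdot$ on $Z$.

Suppose that $\Phi(x)=1$ and $\Delta\Phi(x,v_j)\to0$. Proposition
\ref{prop:even}\,a) gives $\|v_j\|_\infty\to0$, so $\|v_j\|_k\to0$ for every
$k$. Choose $w_j^\pm\in K$ with
\[
\|x\pm v_j-w_j^\pm\|_Z^2\le\dist_Z(x\pm v_j,K)^2+1/j,
\]
and let $w_j\in K$ be their midpoint. Since $\Delta\chi(x,v_j)\to0$,
\[
\sum_k\bigl(\|x+v_j-w_j^+\|_k^2+\|x-v_j-w_j^-\|_k^2-2\|x-w_j\|_k^2\bigr)\to0,
\]
and every term of this series is non-negative. Put $a_k=\|x\|_k+2^{-k}$. By
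\eqref{eq:interp}, $\|x-w_j\|_k\le a_k$ and
$\|v_j\|_k\le\|x+v_j-w_j^+\|_k+a_k$. Thus, for every $N$,
\[
\limsup_j\Bigl(\sum_{k>N}\|v_j\|_k^2\Bigr)^{1/2}
\le3\Bigl(\sum_{k>N}a_k^2\Bigr)^{1/2}.
\]
It follows that $\|v_j\|_Z\to0$. So $\nn\cdot$ is MLUR.

Every non-empty relatively weakly open subset $U$ of $B$ contains a point $x$
with $\Phi(x)<1$. By the choice of $(q_n)$, we have $9\|x-q_n\|_Z^2\to\chi(x)$
along a subsequence. For large $n$ the vectors
\[
y_n^\pm=p_n(x)+\bigl(\pm\tfrac12-s_n(x)\bigr)e_n
\]
belong to $B_{E_n}$, and they tend weakly to $0$ in $Z$. As
$q_n+y_n^\pm\in K$, we have $\chi(x+y_n^\pm)\le9\|x-q_n\|_Z^2$. Also
$\Xi(x+y_n^\pm)\le\Xi(x)$. By Proposition \ref{prop:even}\,b), both points
$x+y_n^\pm$ lie in $U$ for large $n$ in the subsequence. Their difference is
$e_n$. Since $|s_n|\le\frac12+\frac1n$ on $B$, we get
$\nn{e_n}\ge(\frac12+\frac1n)^{-1}\to2$.
\end{proof}

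\begin{lem}\label{lem:combinations}
Let $C\subset Z$ be non-empty, bounded and convex, and let $\gamma>0$. Then
some convex combination of non-empty relatively weakly open subsets of $C$ has
$\|\cdot\|_\infty$-diameter at most $\gamma$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_N\in I$ lie in blocks $n_1<\dots<n_N$. For
$\sigma\in\{-1,1\}^N$ put $f_\sigma(x)=\sum_j\sigma_jx(\alpha_j)$. Induction
on $n$ in the definition of $K_n$ shows that
\[
\sup_K|f_\sigma|\le1+\max_{j\le N}|f_\sigma(q_{n_j})|.
\]
Write $\E$ for the average over $\sigma$. Since
$\E|f_\sigma(q_{n_j})|^4\le3N^2$, we obtain
$\E\sup_K|f_\sigma|\le1+(3N^3)^{1/4}$. Choose $R$ with $\|x\|_Z<R$ on $C$. For
every $k$ we then have $C\subset R(2^kK+2^{-k}B_{c_0})$, and therefore
\begin{equation}\label{eq:upper}
\E\sup_Cf_\sigma\le R2^k\bigl(1+(3N^3)^{1/4}\bigr)+R2^{-k}N .
\end{equation}

Suppose that the lemma fails. Starting from $U_\emptyset=C$, we construct
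coordinates $\alpha_j$ in strictly increasing blocks and non-empty relatively
weakly open sets $U_s$, $s\in\{-1,1\}^j$, such that $U_{(s,\pm1)}\subset U_s$
and
\begin{equation}\label{eq:split}
2^{-j}\sum_{s\in\{-1,1\}^j}s_jx_s(\alpha_j)>\gamma/2
\quad\text{for every choice of }x_s\in U_s .
\end{equation}
Suppose that the sets of level $j-1$ are given. Shrink them so that each
coordinate in the blocks up to $n_{j-1}$ oscillates by at most $\gamma$ on each
of them. Their average has diameter greater than $\gamma$. So there are
$x_s^\pm\in U_s$ and a coordinate $\alpha_j$, necessarily in a later block,
with
\[
2^{-(j-1)}\sum_s(x_s^+-x_s^-)(\alpha_j)>\gamma .
\]
Sufficiently small neighbourhoods $U_{(s,\pm1)}$ of $x_s^\pm$ satisfy
\eqref{eq:split}.

Now pick $x_\sigma\in U_\sigma$ for each $\sigma\in\{-1,1\}^N$. Apply
\eqref{eq:split} with $\sigma_{j+1},\dots,\sigma_N$ fixed, average over these
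signs, and sum over $j$. This gives $\E f_\sigma(x_\sigma)>N\gamma/2$, which
contradicts \eqref{eq:upper} when $R2^{-k}<\gamma/4$ and $N$ is large.
\end{proof}

\begin{thm}\label{thm:regular}
There is an MLUR Banach space with the D2P which is strongly regular and has
separable dual. In particular, it contains neither $c_0$ nor $\ell_1$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:Zmlur}, it remains to show that $Z$ is strongly
regular. Let $C\subset Z$ be closed, bounded and convex, with
$R=\sup_C\|x\|_Z>0$, and let $0<\eta<R$. For some $N$ the set
\[
\Bigl\{x\in C:\sum_{k\le N}\|x\|_k^2>R^2-\eta^2\Bigr\}
\]
is non-empty. By the Hahn--Banach theorem it contains a slice $C'$ of $C$. On
$C'$ we have $\sum_{k>N}\|x\|_k^2<\eta^2$.

Apply Lemma \ref{lem:combinations} to $C'$ with $\gamma=2^{-N-1}\eta$. By
\eqref{eq:interp}, the resulting convex combination of relatively weakly open
subsets of $C$ has $\|\cdot\|_Z$-diameter at most $3\eta$. By Bourgain's lemma
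\cite[Lemma~II.1]{GGMS}, each of these open sets contains a convex combination
of slices of $C$. So $C$ has a convex combination of slices of diameter at
most $3\eta$.
\end{proof}

\section{Questions}\label{sec:questions}

We have not characterized the spaces which admit an MLUR norm with the D2P.
Two gaps remain. The first concerns only non-separable spaces, where MLUR
renormability is strictly weaker than LUR renormability \cite{Hay}.

\begin{quest}
Does Theorem \ref{thm:main} hold if $X$ is only assumed to have an equivalent
MLUR norm?
\end{quest}

Remark \ref{rem:mlur} gives a partial answer.

\begin{quest}
Does every separable Banach space with the D2P have an equivalent MLUR norm
with the D2P?
\end{quest}

The answer is yes for the spaces in Corollary \ref{cor:char}. Theorem
\ref{thm:regular} shows that neither the absence of $c_0$ and $\ell_1$ nor
strong regularity is by itself an obstruction.

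\end{document}
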